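\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{mathpazo,amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bi}[1]{\mathsf{bi}\text{-}#1}
\newcommand{\ipc}{\mathsf{IPC}}
\newcommand{\bipc}{\bi{\ipc}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\si}{{\sim}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\benroman}{\begin{enumerate}[\normalfont (i)]}
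\newcommand{\eroman}{\end{enumerate}}
\let\leq=\leqslant
\let\geq=\geqslant
\let\nleq=\nleqslant

\title{Decidability is not Preserved by the Addition of Co-Implication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every intermediate logic $L$ has a least extension $\bi{L}$ in the language of bi-intuitionistic logic. We construct a finitely axiomatizable intermediate logic $L$ with the finite model property such that $\bi{L}$ is undecidable, and is incomplete with respect to Kripke frames and even to complete bi-Heyting algebras. The least and the greatest modal companions of $L$ are decidable logics whose minimal tense extensions are undecidable. This answers a question raised by Wolter in 1997.

We also find the exact scope of the theorem of Martins and Moraschini on local tabularity. For an intermediate logic $L$, it is decidable whether an extension of $\bi{L}$ by finitely many axioms is locally tabular iff $L$ contains the G\"odel-Dummett axiom.
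\end{abstract}

\maketitle

\section{Introduction}

\textit{Bi-intuitionistic logic} $\bipc$, whose systematic study is due to Rauszer \cite{Rauszer}, enriches the intuitionistic propositional calculus $\ipc$ with a connective $\gets$ that looks backwards along the order of a Kripke model. It is called \textit{co-implication}, and is interpreted by the clause
\[
x\models \varphi\gets\psi \iff \text{some } y\leq x \text{ satisfies } \varphi \text{ and refutes } \psi .
\]
The algebraic models of $\bipc$ are the \textit{bi-Heyting algebras}, and its consistent axiomatic extensions are the \textit{bi-intermediate logics}. Co-implication is to intuitionistic logic what the past tense is to modal logic, an analogy made precise by Wolter \cite{Wolter98}.

The most direct way to obtain a bi-intermediate logic is to start from an intermediate logic $L$ and form
\[
\bi{L}\coloneqq \bipc+L .
\]
In the same way, a normal modal logic $M$ gives rise to its \textit{minimal tense extension} $M_t$. Neither construction changes the class of Kripke frames, and neither assumes anything about the new connective beyond the adjunction that defines it. It is therefore natural to hope that the good properties of $L$ and $M$ pass to $\bi{L}$ and $M_t$.

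This hope is supported by the case of the logic $\LC\coloneqq\ipc+(p\to q)\lor(q\to p)$ of the G\"odel-Dummett axiom. Here $\bipc+\LC$ is the bi-intermediate logic of co-trees, denoted by $\bi{\mathsf{GD}}$ in \cite{BMM,MM}. Bezhanishvili, Martins and Moraschini \cite{BMM} showed that, unlike $\LC$, it has continuum many extensions and is not locally tabular. Nevertheless, it retains the finite model property (FMP for short), and hence decidability. Martins and Moraschini \cite{MM} then proved that one can even decide which of its finitely axiomatizable extensions are locally tabular. So co-implication makes $\LC$ much richer, but leaves both of these decision problems solvable. The present paper asks how general this phenomenon is.

For the decidability of the logic itself, the question goes back to Wolter \cite{Wolter97}. He proved that $M_t$ is Kripke complete whenever $M\supseteq\mathsf{K4}$ has finite width or is a cofinal subframe logic, and that $M_t$ is decidable whenever $M$ is a finitely axiomatizable cofinal subframe logic. He also found an extension $M$ of $\mathsf{K4}$ with the FMP such that $M_t$ is Kripke incomplete \cite{Wolter96}. Whether the decidability of $M$ implies that of $M_t$ was left open in \cite[p.~132]{Wolter97}, and the problem was still recorded as open in 2026 by Chen and Takahashi \cite[Sec.~1]{CT}.

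Our main result is a negative answer, which already holds for intermediate logics. We construct a finitely axiomatizable intermediate logic $L$ with the FMP such that $\bi{L}$ is undecidable (Theorem \ref{main thm}). The logic $\bi{L}$ can be chosen to be Kripke complete. It can also be chosen so that it is not the logic of any class of complete bi-Heyting algebras. (Bi-intermediate logics of the latter kind were first found by Bezhanishvili, Gabelaia and Jibladze \cite{BGJ}. The point here is that ours arises from a logic with the FMP.) Thus the map $L\mapsto\bi{L}$ preserves neither decidability, nor the FMP, nor Kripke completeness. The same follows for the map $M\mapsto M_t$ on the finitely axiomatizable extensions of $\mathsf{S4}$ and of $\mathsf{Grz}$ (Corollary \ref{tense corol}).

Our second result is a converse to the theorem of Martins and Moraschini. For an arbitrary intermediate logic $L$, we prove in Theorem \ref{thm dichotomy} that
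\[
\{\varphi : \bi{L}+\varphi \text{ is locally tabular}\} \text{ is decidable} \iff \LC\subseteq L .
\]
In particular, local tabularity is undecidable for bi-intermediate logics, and it can be undecidable over $\bi{L}$ even when $L$ is tabular. The closest earlier results concern tense logics above $\mathsf{K4}_t$, for which tabularity \cite{CS} and many other properties \cite{CT} are undecidable. In that setting points can be named by variable-free formulas, which is impossible on posets.

Finitely axiomatizable intermediate logics that are undecidable have been known since Shehtman \cite{Shehtman}, so the difficulty in the main theorem is to keep $L$ decidable. We do so by delaying the effect of its axioms. Each of the principal axioms concerns a pair of points $z<r$, and says that if a certain configuration occurs above $r$, then a certain further point exists above $z$. Since the further point need not lie above $r$, it creates no new obligations, and this yields the FMP. With co-implication, however, one can demand that the points produced above $z$ lie above the upper member of another pair $z'<r'$. The process then repeats indefinitely and builds an infinite grid.

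The ingredients that we delay are classical. They are the Rieger-Nishimura ladder, the Kreisel-Putnam axiom and formulas in the style of subframe formulas (see \cite{CZ97} for all three), together with the description of tight predecessors by formulas, which we borrow from the theory of admissible rules \cite{Iemhoff,Jerabek}. Section \ref{sec main} is devoted to the main theorem, and Section \ref{sec loc tab}, which can be read independently of it, to local tabularity.

\section{Preliminaries}

We refer to \cite{CZ97} for intermediate and modal logics, to \cite{Esakia} for Esakia duality, and to \cite[Sec.~2]{MM} for its bi-intuitionistic version.

\subsection{Posets}

The words ``above'' and ``below'' are always used in the nonstrict sense. We write $\up U$ and $\down U$ for the upset and the downset generated by $U$, and $x\perp y$ when $x$ and $y$ are incomparable. The set of maximal points above $x$ is denoted by $M(x)$, and a poset is \textit{capped} if $M(x)\neq\emptyset$ for all $x$. A \textit{zigzag} is a finite sequence of points in which any two consecutive terms are comparable.

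A point $y$ is a \textit{tight predecessor} of a finite nonempty set $F$ if
\[
\up y=\{y\}\cup\up F .
\]
In this case $M(y)=\bigcup_{x\in F}M(x)$.

\subsection{Logics and algebras}

We abbreviate $\varphi\to\bot$ by $\neg\varphi$ and $\top\gets\varphi$ by $\si\varphi$. The connectives $\land,\lor$ bind more strongly than $\to,\gets$. The upsets of a poset $X$ form a complete bi-Heyting algebra $Up(X)$, in which
\[
U\to U'=X\smallsetminus\down(U\smallsetminus U') \quad\text{and}\quad U\gets U'=\up(U\smallsetminus U').
\]
A \textit{valuation} $V$ on $X$ assigns upsets to the variables, and we write $x\models\varphi$ for $x\in V(\varphi)$. Observe that
\begin{equation}\label{eq box}
x\models\neg\si\varphi \iff \down\up x\subseteq V(\varphi).
\end{equation}

A finitely axiomatizable logic is recursively enumerable, and by Harrop's theorem it is decidable if it also has the FMP. A logic is \textit{locally tabular} if the finitely generated algebras that validate it are finite. We write SI for subdirectly irreducible.

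\subsection{Esakia and bi-Esakia spaces}

An \textit{Esakia space} is a compact ordered space in which $\down U$ is clopen for every clopen $U$, and which satisfies the \textit{Priestley separation axiom} (PSA): if $x\nleq y$, then some clopen upset contains $x$ and omits $y$. It is a \textit{bi-Esakia space} if $\up U$ is also clopen for every clopen $U$. Valuations on these spaces take clopen upsets as values. Every (bi-)Heyting algebra is isomorphic to the algebra of clopen upsets of a (bi-)Esakia space. Hence an intermediate logic $L$ is the logic of the Esakia spaces that validate $L$, while $\bi{L}$ is the logic of the bi-Esakia spaces that validate $L$.

The following standard facts about an Esakia space will be used without comment. The sets $\up x$ and $\down x$ are closed. Every point of a closed set lies below a maximal point of that set, so the space is capped. A closed upset is again an Esakia space, and it validates every intuitionistic formula valid on the whole space. We will also need the next known fact, whose proof we recall.

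\begin{Lemma}\label{lem complete}
If the lattice of clopen upsets of an Esakia space is complete, then the closure of every open upset is a clopen upset.
\end{Lemma}

\begin{proof}
Let $C$ be the closure of an open upset $U$. If $x\in C$, $x\leq y$ and $W$ is a clopen neighbourhood of $y$, then the open set $\down W$ meets $U$, and therefore so does $W$. Thus $C$ is an upset. By the PSA and compactness, $U$ is a union of clopen upsets and $C$ is an intersection of clopen upsets. The join of the former family contains $C$ and is contained in every member of the latter, so it equals $C$.
\end{proof}

\subsection{Tense logics and tilings}

The minimal tense extension $M_t$ of a normal modal logic $M$ is the least normal bimodal logic containing $M$, $p\to\Box\blacklozenge p$ and $p\to\blacksquare\Diamond p$. The G\"odel translation $\varphi\mapsto\varphi^\Box$ is extended to co-implication by $(\varphi\gets\psi)^\Box\coloneqq\blacklozenge(\varphi^\Box\land\neg\psi^\Box)$. The least and the greatest \textit{modal companions} $\tau L$ and $\sigma L$ of an intermediate logic $L$ are axiomatized by the translations of the axioms of $L$ over $\mathsf{S4}$ and over $\mathsf{Grz}$, respectively. Recall that a poset without infinite strictly ascending sequences validates $\mathsf{Grz}$.

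\begin{Theorem}[{\cite{CZ92,Wolter98}}]\label{thm companions}
The following conditions hold:
\benroman
\item if an intermediate logic $L$ has the FMP, then so do $\tau L$ and $\sigma L$;
\item the fixpoints of $\Box$ in an $\mathsf{S4}_t$-algebra $\A$ form a bi-Heyting algebra, which validates $\varphi$ iff $\A$ validates $\varphi^\Box$.
\eroman
\end{Theorem}

A \textit{tile set} is a finite nonempty set $T$ equipped with binary relations $R_h$ and $R_v$. A \textit{tiling} by $T$ is a map $\rho\colon\omega^2\to T$ such that $\rho(i,j)\,R_h\,\rho(i+1,j)$ and $\rho(i,j)\,R_v\,\rho(i,j+1)$ for all $i,j\in\omega$.

\begin{Theorem}[{Berger \cite{Berger}}]\label{thm berger}
The set of tile sets that admit no tiling is $\Sigma^0_1$-complete.
\end{Theorem}

\section{A Decidable Logic with an Undecidable Bi-Intuitionistic Extension}\label{sec main}

The aim of this section is to establish the following theorem and its corollary.

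\begin{Theorem}\label{main thm}
There are finitely axiomatizable intermediate logics $L_1\subseteq L_2$ such that:
\benroman
\item $L_1$ and $L_2$ have the FMP, and are therefore decidable;
\item $\bi{L_1}$ and $\bi{L_2}$ are $\Sigma^0_1$-complete, and therefore are undecidable and lack the FMP;
\item $\bi{L_1}$ is Kripke complete, whereas $\bi{L_2}$ is not the logic of any class of complete bi-Heyting algebras.
\eroman
\end{Theorem}

\begin{Corollary}\label{tense corol}
The modal logics $\tau L_1$, $\sigma L_1$, $\tau L_2$ and $\sigma L_2$ are finitely axiomatizable, have the FMP and are decidable, but their minimal tense extensions are undecidable. Moreover, $(\tau L_2)_t$ and $(\sigma L_2)_t$ are Kripke incomplete.
\end{Corollary}

We first describe the two logics by conditions on posets and turn these into axioms. We then prove the FMP (Theorem \ref{thm fmp}). After showing how co-implication iterates the axioms (Lemma \ref{closure lemma}), we derive undecidability (Theorem \ref{thm undec}) and incompleteness (Theorem \ref{thm incomplete}).

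\subsection{The Frame Conditions}

Fix a set of seven \textit{names} $I\coloneqq\{e,a,b,0,1,2,3\}$. We write subsets of $I$ as words, so that $ab0$ stands for $\{a,b,0\}$, and we let $\kappa,\lambda$ range over $\{0,1,2,3\}$. Put
\begin{align*}
\HH&\coloneqq\{e0,\ e01,\ e012,\ e0123,\ e0123a,\ 0123ab\},\\
\EE&\coloneqq\{(0,1,0,0),\ (0,2,0,0),\ (0,3,0,0),\ (1,2,1,0),\ (1,3,0,1)\}.
\end{align*}
The family $\HH$ serves only to prevent permutations of the names, while $\EE$ will list the edges of the grid.

Let $X$ be a capped poset, and call $x\in X$ \textit{full} if $|M(x)|=7$. Our first two conditions are:
\begin{itemize}
\item[(W)] $|M(x)|\leq 7$ for every $x$;
\item[(D)] there is no chain of three full points.
\end{itemize}
Every condition other than (W) will be considered only on capped posets satisfying (W).

\begin{Definition}
Given a full point $r$ and a bijection $\nu\colon M(r)\to I$, the \textit{sort} of a point $x$ with $M(x)\subseteq M(r)$ is the set $\nu[M(x)]$. We call $(z,r,\nu)$ a \textit{trigger} if $z<r$ and every member of $\HH$ is the sort of some point above $r$. In this case $M(z)=M(r)$ by (W), so every point above $z$ has a sort.

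A \textit{step} of sort $a$ (resp.\ $b$) is a triple $(u,v,w)$ of points of that sort such that
\[
u\perp v,\qquad v\perp w,\qquad u\nleq w .
\]
A point $x$ \textit{sits at} $(u,v)$ if $x\nleq v$ and $(u,v,w)$ is a step for some $w\geq x$.
\end{Definition}

The remaining conditions are required of every trigger $(z,r,\nu)$. \textit{All the points in their hypotheses range over $\up r$, while the points whose existence they assert need only lie in $\up z$.}
\begin{itemize}
\item[(L)] Among the points above $z$ whose sort omits $e$, there is a least one.
\item[(E1)] If $u\perp v$ are both of sort $a$ or both of sort $b$, then $\{u,v\}$ has a tight predecessor.
\item[(E2)] If $(u_0,u_1,u_2)$ and $(v_0,v_1,v_2)$ are steps of sorts $a$ and $b$, respectively, and $x$ has sort $\kappa$, then $\{u_2,v_2,x\}$ has a tight predecessor.
\item[(E3)] Let $(\kappa,\lambda,\delta,\varepsilon)\in\EE$, and let $(u_0,u_1,u_2)$ and $(v_0,v_1,v_2)$ be steps of sorts $a$ and $b$, respectively. If $x$ has sort $ab\kappa$ and sits at $(u_0,u_1)$ and at $(v_0,v_1)$, while $y$ has sort $ab\lambda$ and sits at $(u_\delta,u_{\delta+1})$ and at $(v_\varepsilon,v_{\varepsilon+1})$, then $\{x,y\}$ has a tight predecessor.
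\end{itemize}
These conditions will define $L_1$. The next three are added to obtain $L_2$, and matter only for incompleteness. Points of sort $a0$ will be called \textit{beads}.
\begin{itemize}
\item[(P1)] If $c\leq c'$ are beads, $x<y$ have sort $a$ and $c\leq x$, then $c'\leq y$.
\item[(P2)] If $d$ has sort $a01$, $c\geq d$ is a bead and $x$ has sort $a$, then $c\leq x$.
\item[(C)] Any two beads above $r$ are joined by a zigzag of beads above $z$.
\end{itemize}

\subsection{The Axioms}

Take a variable $g_\iota$ for each $\iota\in I$, and a variable $q$. For $J\subseteq I$ and a formula $\psi$, define
\begin{gather*}
\mu_\iota\coloneqq g_\iota\land\bigwedge_{\iota'\neq\iota}\neg g_{\iota'},\qquad
N_J\coloneqq\bigwedge_{\iota\notin J}\neg\mu_\iota,\qquad
O_J\coloneqq\bigvee_{\iota\in J}\neg\mu_\iota,\\
\beta\coloneqq O_I\lor\bigvee_{J\in\HH}(N_J\to O_J),\qquad
\Delta\psi\coloneqq q\lor(q\to\beta\lor\psi).
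\end{gather*}
The \textit{$V$-sort} of a point $x$ under a valuation $V$ is $\{\iota\in I : x\not\models\neg\mu_\iota\}$. It equals $J$ iff $x$ satisfies $N_J$ and refutes $O_J$. We say that $V$ is \textit{adapted} to a trigger $(z,r,\nu)$ if $r\models q$, $z\not\models q$, and $m\models\mu_{\nu(m)}$ for all $m\in M(r)$.

\begin{Lemma}\label{lem adapted}
Let $V$ be a valuation on a capped poset $X$ satisfying \textup{(W)}.
\benroman
\item If $V$ is adapted to a trigger $(z,r,\nu)$, then sorts and $V$-sorts agree on $\up z$ and $r\not\models\beta$. Hence $z\not\models\Delta\psi$ whenever $r\not\models\psi$.
\item If $z\leq r$, $z\not\models q$, $r\models q$ and $r\not\models\beta$, then $V$ is adapted to a trigger $(z,r,\nu)$. Hence, if $z\not\models\Delta\psi$, then $V$ is adapted to a trigger $(z,r,\nu)$ with $r\not\models\psi$.
\item If $X$ is an Esakia space, then every trigger has an adapted valuation with clopen values.
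\eroman
\end{Lemma}

\begin{proof}
A point $x$ refutes $\neg\mu_\iota$ iff some member of $M(x)$ satisfies $\mu_\iota$, and no point satisfies two of the formulas $\mu_\iota$. This gives (i). In (ii), the point $r$ refutes $O_I$, so by (W) each $\mu_\iota$ holds at exactly one member of $M(r)$, and $M(r)$ has no other members. This defines $\nu$, and the other disjuncts of $\beta$ show that $(z,r,\nu)$ is a trigger. For (iii), use the PSA to find a value of $q$ that contains $r$ and omits $z$, and values of $g_\iota$ that meet $M(r)$ in $\{\nu^{-1}(\iota)\}$.
\end{proof}

To treat (E1)--(E3), (P1) and (P2) uniformly, we use the following notion.

\begin{Definition}
A \textit{diagram} consists of a finite forest of nodes, a set $J_x\subseteq I$ for each node $x$, a set $\mathcal N$ of pairs of nodes, and a possibly empty set of \textit{marked} nodes. An \textit{occurrence} of it at a trigger $(z,r,\nu)$ is a map $x\mapsto\bar x$ from the nodes to $\up r$ such that $\bar x$ has sort $J_x$, $\bar x\leq\bar y$ whenever $y$ is a child of $x$, and $\bar x\nleq\bar y$ whenever $(x,y)\in\mathcal N$.
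\end{Definition}

Each of (E1)--(E3) says, of finitely many diagrams, that the set of marked points of every occurrence has a tight predecessor above $z$. In these diagrams every node is a root, except for the four points $w$ implicit in the words ``sits at'' in (E3), which are children of $x$ or of $y$. Each of (P1) and (P2) says that a diagram without marked nodes has no occurrence. For (P1), the node $c$ has children $c'$ and $x$, the node $x$ has the child $y$, and $\mathcal N=\{(y,x),(c',y)\}$. For (P2), the roots are $d$ and $x$, the node $d$ has the child $c$, and $\mathcal N=\{(c,x)\}$.

Given a diagram, take fresh variables $s$, $q_{xy}$ for $(x,y)\in\mathcal N$, and $p_x$ for marked $x$. Starting from the leaves, define
\[
\pi_x\coloneqq \Big(N_{J_x}\land\bigwedge_{(x,y)\in\mathcal N}q_{xy}\land[s]\Big)\to\Big(O_{J_x}\lor\bigvee_{(y,x)\in\mathcal N}q_{yx}\lor[p_x]\lor\bigvee_{y\text{ a child of }x}\pi_y\Big),
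\]
where the terms in square brackets are present only when $x$ is marked. Let $\pi$ be the disjunction of the formulas $\pi_x$ for the roots $x$, and let $p$ be the disjunction of the variables $p_x$. The \textit{axiom of the diagram} is $\Delta\pi$ if no node is marked, and otherwise it is
\begin{equation}\label{eq ext}
((p\to s)\to p)\to\Delta\pi .
\end{equation}
The axioms of the other four conditions are the following:
\begin{align*}
\text{(W)}\quad&\textstyle\bigvee_{i<8}\neg\big(p_i\land\bigwedge_{j<8,\,j\neq i}\neg p_j\big);\\
\text{(D)}\quad& p_1\lor(p_1\to p_2\lor(p_2\to O_I));\\
\text{(L)}\quad&(\neg\mu_e\to p_1\lor p_2)\to(\neg\mu_e\to p_1)\lor(\neg\mu_e\to p_2)\lor\Delta\bot;\\
\text{(C)}\quad&(N_{a0}\to p_1\lor p_2)\land(N_{a0}\land p_1\land p_2\to O_{a0})\to
\Delta\textstyle\bigvee_{i=1,2}(N_{a0}\land p_i\to O_{a0}).
\end{align*}

\begin{Definition}
$L_1$ is the extension of $\ipc$ by the axioms of (W), (D), (L) and (E1)--(E3). $L_2$ is the extension of $L_1$ by the axioms of (P1), (P2) and (C).
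\end{Definition}

\begin{Lemma}\label{lem sound}
A capped poset satisfying \textup{(W)} validates the axioms of all the conditions that it satisfies.
\end{Lemma}

\begin{proof}
We argue by contraposition, using Lemma \ref{lem adapted} throughout. A point refuting the axiom of (W) lies below eight maximal points. A refutation of the axiom of (D) gives a chain of three points whose top refutes $O_I$, and all three are then full.

Suppose that $z$ satisfies the antecedent and refutes the consequent of the axiom of (L). The valuation is adapted to a trigger $(z,r,\nu)$. If there were a least point above $z$ satisfying $\neg\mu_e$, it would satisfy some $p_i$, and then $z\models\neg\mu_e\to p_i$. So (L) fails.

Similarly, a refutation of the axiom of (C) gives a trigger $(z,r,\nu)$ such that
\begin{equation}\label{eq beads}
\begin{gathered}
\text{every bead above $z$ satisfies exactly one of $p_1$ and $p_2$,}\\
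\text{and each of $p_1$ and $p_2$ holds at some bead above $r$.}
\end{gathered}
\end{equation}
Comparable beads above $z$ then satisfy the same $p_i$, so (C) fails.

Finally, if $z\not\models\Delta\pi$, then unfolding $\pi$ gives a trigger $(z,r,\nu)$ and an occurrence of the diagram in which $\bar x\models s$ and $\bar x\not\models p_x$ for every marked $x$. This settles (P1) and (P2). If the marked points have a tight predecessor $y\geq z$, then $y$ refutes $p$ and every point strictly above $y$ satisfies $s$. Hence $y\models p\to s$, and $z$ refutes the antecedent of \eqref{eq ext}. This settles (E1)--(E3).
\end{proof}

\begin{Lemma}\label{lem converse}
An Esakia space that validates $L_1$ satisfies \textup{(W)}, \textup{(D)}, \textup{(L)} and \textup{(E1)--(E3)}. If it validates $L_2$, then it also satisfies \textup{(P1)} and \textup{(P2)}.
\end{Lemma}

\begin{proof}
By the PSA, a failure of (W) or of (D) yields a valuation refuting the corresponding axiom. Now fix a trigger $(z,r,\nu)$, together with values of $q$ and of the $g_\iota$ adapted to it.

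For (L), consider the nonempty closed set $E\coloneqq\up z\cap V(\neg\mu_e)$ and let $x_1,x_2\in E$. If $p_1$ and $p_2$ are interpreted as clopen upsets $P_1$ and $P_2$ with $x_i\notin P_i$, then $z$ refutes the consequent of the axiom. So it refutes the antecedent, that is, $E\smallsetminus(P_1\cup P_2)\neq\emptyset$. As $P_1$ and $P_2$ vary, these closed sets form a downward directed family. By compactness they have a common point, which lies below $x_1$ and $x_2$ by the PSA. Thus $E$ is downward directed. By compactness again, the sets $E\cap\down x$ with $x\in E$ have a common point, which is the least element of $E$.

Next, consider an occurrence of one of our diagrams. Interpret $q_{xy}$ as a clopen upset containing $\bar x$ and omitting $\bar y$. If no node is marked, then $z\not\models\Delta\pi$, which proves (P1) and (P2).

Otherwise, let $F$ be the set of marked points. Interpret $s$ as any clopen upset $S\supseteq F$, and each $p_x$ as any clopen upset $P_x$ omitting $\bar x$. Write $P$ for the union of the $P_x$. Again $z\not\models\Delta\pi$, so by \eqref{eq ext} the closed set
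\[
\big(\up z\cap(P\to S)\big)\smallsetminus P
\]
is nonempty. It shrinks when $S$ shrinks or the $P_x$ grow, so some point $y$ belongs to all these sets. By the PSA, $y$ is a lower bound of $F$. Moreover, every $y'\geq y$ either belongs to $\up F$ or is a lower bound of $F$, for otherwise we could choose $S$ and $P$ with $y'\in P\smallsetminus S$. Therefore, a maximal point of the closed set of lower bounds of $F$ in $\up y$ is a tight predecessor of $F$ above $z$.
\end{proof}

\subsection{The Finite Model Property}

\begin{Theorem}\label{thm fmp}
The logics $L_1$ and $L_2$ have the FMP.
\end{Theorem}

\begin{proof}
Let $L\in\{L_1,L_2\}$ and $\varphi\notin L$. There are an Esakia space $X$ that validates $L$ and has a least point $z$, and a valuation under which $z\not\models\varphi$. Let $\Sigma$ be the set of subformulas of $\varphi$, and let the \textit{type} $t(x)$ of a point $x$ be the set of members of $\Sigma$ true at $x$.

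\begin{Claim}\label{claim beads}
Suppose that $L=L_2$ and that $(z,r,\nu)$ is a trigger. Then any two beads above $r$ are joined by a finite sequence of beads in which consecutive terms have $\subseteq$-comparable types.
\end{Claim}

\noindent\textit{Proof of the Claim.} Let $B$ be the set of beads, let $c\in B\cap\up r$, and let $K$ be the set of beads joined to $c$ by such a sequence. Take a valuation $V$ adapted to the trigger. The set $B=V(N_{a0})\smallsetminus V(O_{a0})$ is clopen. So is $K$, since whether a bead belongs to $K$ depends only on its type. As comparable points have comparable types, the sets
\[
V(p_1)\coloneqq V(O_{a0})\cup K\quad\text{and}\quad V(p_2)\coloneqq V(O_{a0})\cup(B\smallsetminus K)
\]
are clopen upsets. They make the antecedent of the axiom of (C) true everywhere, so its consequent holds at $z$. Since $c\in K$, Lemma \ref{lem adapted}.(i) now shows that no bead above $r$ lies outside $K$. \qed

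\medskip

A \textit{witness} for $\psi\to\chi\in\Sigma\smallsetminus t(x)$ at $x$ is a point $y\geq x$ with $\psi\in t(y)$ and $\chi\notin t(y)$. Call a subset of $X$ \textit{saturated} if it contains a witness for every such implication at each of its points. Every finite $F\subseteq X$ is contained in a finite saturated subset of $\up F$. Indeed, $x$ is its own witness when $\psi\in t(x)$, and otherwise any witness has a strictly larger type, so the process of adding witnesses terminates.

For each maximal point $m$ such that $X\smallsetminus\down m$ has a least element, call this element $k_m$. Fix a finite saturated set $S$ containing $z$, the at most seven maximal points of $X$, and all the points $k_m$. The sets $M(x)$ are the same in $S$ and in $X$. Hence every trigger of the poset $S$ is a trigger of $X$, with the same sorts, and by (D) its first component is $z$.

We enlarge $S$ to a finite poset $Y$ in three stages, and assign to each $y\in Y$ a point $y^\circ\in X$, with $y^\circ=y$ for $y\in S$. The new points are placed above $z$, but above no other point already present.
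\begin{enumerate}
\item For each trigger of $S$ and each occurrence in $S$ of a diagram of (E1)--(E3) at that trigger, add a new tight predecessor $y$ of the set of marked points. Let $y^\circ$ be a tight predecessor of the same set in $X$, which exists by Lemma \ref{lem converse}.
\item If $L=L_2$, do the following for each trigger $(z,r,\nu)$ of $S$. Choose a finite saturated set $S'\subseteq X$ of points whose sorts are contained in $a0$, which includes $\nu^{-1}(a)$, $\nu^{-1}(0)$, and a bead of each type realized by a bead of $X$. Add a copy of $S'$, identifying its two maximal points with their originals, and let $y^\circ$ be the original of a copied point $y$. Then, for all beads $c,c'$ in $S$ or in this copy with $t(c^\circ)\subseteq t(c'^\circ)$, add a new tight predecessor $y$ of $\{c,c'\}$, with $y^\circ\coloneqq c^\circ$.
\item For each $m$ such that $k_m$ exists, add a point $k_m^*$ below all the points of $S$ and of the first two stages that are not below $m$. Put $(k_m^*)^\circ\coloneqq k_m$.
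\end{enumerate}
By construction, $Y$ has the same maximal points as $X$, and $M(y)=M(y^\circ)$ for every $y\in Y$. Writing $t(y)$ for $t(y^\circ)$, we have:
\begin{enumerate}[\normalfont (a)]
\item if $y\leq y'$ in $Y$, then $t(y)\subseteq t(y')$;
\item if $\psi\to\chi\in\Sigma\smallsetminus t(y)$, then there is $y'\geq y$ in $Y$ with $\psi\in t(y')$ and $\chi\notin t(y')$.
\end{enumerate}
Condition (a) is immediate, once we note for the third stage that $y'\nleq m$ implies $y'^\circ\nleq m$, and so $k_m\leq y'^\circ$. Condition (b) holds in $S$ and in the copies by saturation. Every other point of the last two stages lies below one of these points with the same type. If $y$ belongs to the first stage, then by tightness either $y^\circ$ is its own witness, or the implication fails at one of the marked points, which has a witness in $S$. This proves (b).

Make each variable true at the points of $Y$ whose type contains it. By (a), (b) and induction on formulas, $t(y)$ is exactly the set of members of $\Sigma$ true at $y$. In particular, $Y$ refutes $\varphi$.

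It remains to check that $Y$ satisfies the conditions defining $L$, for then it validates $L$ by Lemma \ref{lem sound}. Condition (W) is clear. No new point is full, so (D) holds. Furthermore, a point of $S\smallsetminus\{z\}$ has the same upset in $S$ and in $Y$. It follows that the triggers of $Y$, and the occurrences of diagrams at them, are exactly those of $S$. So (E1)--(E3) hold by the first stage. Given a trigger $(z,r,\nu)$ and $m\coloneqq\nu^{-1}(e)$, the point $k_m$ exists by Lemma \ref{lem converse}. Then $k_m^*$ is as required by (L), because every other point of the third stage lies below $m$.

Lastly, let $L=L_2$. Conditions (P1) and (P2) are inherited from $X$. By Claim \ref{claim beads}, any two beads of $Y$ above $r$ are joined by a sequence whose intermediate terms are beads of the copy of $S'$, and in which consecutive terms have comparable types. The tight predecessors of the second stage turn this sequence into a zigzag of beads. So (C) holds.
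\end{proof}

\subsection{Iterating the Axioms}

We now bring in co-implication. Take fresh variables $f_0,f_1,f_2$ and, for $\iota\in\{a,b\}$, define
\begin{align*}
\gamma&\coloneqq\neg\mu_e\to\big((q\land\si q)\gets\beta\big),\\
\xi_\iota&\coloneqq(N_\iota\land f_0\to f_1)\lor(N_\iota\land f_1\to f_0\lor f_2)\lor(N_\iota\land f_2\to f_0\lor f_1).
\end{align*}

\begin{Lemma}[Closure Lemma]\label{closure lemma}
Let $V$ be a valuation on a bi-Esakia space that validates $L_1$.
\benroman
\item If $x\models\gamma\land\neg\mu_e$, then $V$ is adapted to a trigger $(z,r,\nu)$ with $r\leq x$.
\item If $u\models\neg\si\gamma\land\neg\mu_e$, then $u$ belongs to an upset $D$ with the following properties:
\begin{enumerate}[\normalfont (a)]
\item every finite subset of $D$ lies in $\up r$ for some trigger $(z,r,\nu)$ to which $V$ is adapted;
\item $D$ contains points of $V$-sorts $0$, $1$, $2$ and $3$;
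\item whenever points of $D$ satisfy the hypotheses of one of \textup{(E1)--(E3)}, read with $V$-sorts, the required tight predecessor exists in $D$.
\end{enumerate}
\item If, moreover, $u\not\models\xi_a$, then $D$ contains points $a_0,a_1,\dots$ of $V$-sort $a$ such that $u\leq a_0$, $a_0\not\models f_1$ and, for every $n$, the triple $(a_n,a_{n+1},a_{n+2})$ is a step and $a_{n+3}<a_n$. The same holds with $b$ in place of $a$.
\eroman
\end{Lemma}

\begin{proof}
(i) Some $r\leq x$ satisfies $q\land\si q$ and refutes $\beta$, and so some $z\leq r$ refutes $q$. Now apply Lemma \ref{lem adapted}.(ii).

(ii) We define points $u=u_0\geq u_1\geq\cdots$ that satisfy $\neg\mu_e$. Given $u_n$, we have $u_n\models\gamma$ by \eqref{eq box}, so $V$ is adapted to a trigger $(z_n,r_n,\nu_n)$ with $r_n\leq u_n$. By (L), there is a least point $u_{n+1}$ above $z_n$ satisfying $\neg\mu_e$, and clearly $u_{n+1}\leq u_n$. Put $D\coloneqq\bigcup_n\up u_n$. Then (a) is clear, and (b) holds because $u_1$ lies below the maximal points $\nu_0^{-1}(\kappa)$. As for (c), the given points lie in some $\up u_n\subseteq\up r_n$, so the tight predecessor exists above $z_n$ by Lemma \ref{lem converse}. Its sort omits $e$, and therefore it lies above $u_{n+1}$.

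(iii) The three disjuncts of $\xi_a$ provide points $a_0,a_1,a_2\geq u$ satisfying $N_a$. Their $V$-sort is $a$ by (a), and the values of $f_0,f_1,f_2$ show that they form a step with $a_0\not\models f_1$. Given a step $(a_n,a_{n+1},a_{n+2})$ in $D$, use (E1) to choose a tight predecessor $a_{n+3}\in D$ of $\{a_n,a_{n+1}\}$. As $a_n\perp a_{n+1}$, it lies strictly below both points. In particular $a_{n+1}\nleq a_{n+3}$. Also $a_{n+2}\nleq a_{n+3}$, since $a_{n+2}\nleq a_{n+1}$. Finally, $a_{n+3}\nleq a_{n+2}$, because $a_{n+2}\notin\{a_{n+3}\}\cup\up a_n\cup\up a_{n+1}$. So $(a_{n+1},a_{n+2},a_{n+3})$ is a step.
\end{proof}

The countermodels in the next two subsections are built in the same way. Let $Q$ be a capped poset whose maximal points are $a,b,0,1,2,3$, and in which $|M(x)|\leq4$ for all $x$. We obtain $\widehat Q$ from $Q$ by successively adding:
\begin{itemize}
\item a point $k$ below all of $Q$;
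\item a maximal point $e$, incomparable with all the previous points;
\item a tight predecessor of $J$, for each $J\in\HH$ that contains $e$;
\item a point $r$ below all the previous points, and a point $z<r$.
\end{itemize}
A valuation on $\widehat Q$ is \textit{standard} if $V(g_\iota)=\{\iota\}$ for all $\iota\in I$ and $V(q)=\up r$.

\begin{Lemma}\label{lem envelope}
The only trigger of $\widehat Q$ is $(z,r,\mathrm{id})$, and $\widehat Q$ satisfies \textup{(W)}, \textup{(D)} and \textup{(L)}. Under a standard valuation, $\gamma$ is true everywhere.
\end{Lemma}

\begin{proof}
The full points are $z$ and $r$, and $(z,r,\mathrm{id})$ is a trigger. For every other point $x$, the set $M(x)$ is $\{e\}$, or a member of $\HH$, or a set of at most four names that omits $e$. If $(z,r,\nu)$ is a trigger, then the permutation $\nu^{-1}$ sends each member of $\HH$ to one of these sets. It fixes $e0123$, the only one of size five. Hence it fixes $e0123a$, and so also $0123ab$, the other one of size six. Therefore it fixes $e$. As the sets containing $e$ have distinct sizes, $\nu^{-1}$ fixes every member of $\HH$, and so it is the identity.

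Conditions (W) and (D) are clear, and $k$ is as required by (L). Under a standard valuation, $r$ satisfies $q\land\si q$ and refutes $\beta$, and every point satisfying $\neg\mu_e$ lies above $r$. So $\gamma$ is true everywhere.
\end{proof}

By the \textit{ladder below $a$} we mean a family of points $a_n<a$, for $n\in\omega$, ordered by
\[
a_n<a_{n'}\iff n\geq n'+2 .
\]
This is the Rieger-Nishimura ladder. Its incomparable pairs are the sets $\{a_n,a_{n+1}\}$, and $a_{n+3}$ is a tight predecessor of $\{a_n,a_{n+1}\}$. Its steps are exactly the triples $(a_n,a_{n+1},a_{n+2})$. The ladder below $b$ is defined likewise.

\subsection{Undecidability}

Let $Q_1$ consist of the maximal points $a,b,0,1,2,3$, the ladders below $a$ and below $b$, and the following new points, for all $i,j\in\omega$:
\begin{itemize}
\item for each $\kappa$, a tight predecessor $c^\kappa_{i,j}$ of $\{a_{i+2},b_{j+2},\kappa\}$, called a \textit{cell};
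\item for each $(\kappa,\lambda,\delta,\varepsilon)\in\EE$, a tight predecessor of $\{c^\kappa_{i,j},c^\lambda_{i+\delta,j+\varepsilon}\}$, called an \textit{edge}.
\end{itemize}

\begin{Lemma}\label{lem Q1}
The poset $\widehat Q_1$ validates $L_2$.
\end{Lemma}

\begin{proof}
We use Lemmas \ref{lem sound} and \ref{lem envelope}. Conditions (E1) and (E2) follow from the description of the ladders. The points of sort $ab\kappa$ are the cells $c^\kappa_{i,j}$. Such a cell sits at $(a_n,a_{n+1})$ iff $a_{i+2}\leq a_{n+2}$ and $a_{i+2}\nleq a_{n+1}$, that is, iff $i=n$. Similarly, it sits at $(b_n,b_{n+1})$ iff $j=n$. Hence the edges are the points required by (E3). Conditions (P1), (P2) and (C) hold because there are no beads.
\end{proof}

Let $T$ be a tile set. Put $R_{12}\coloneqq R_h$ and $R_{13}\coloneqq R_v$, and let $R_{01}$, $R_{02}$ and $R_{03}$ be the identity relation on $T$. Take a fresh variable $p_t$ for each $t\in T$. Let $\gamma_T$ be the conjunction of
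\begin{equation}\label{eq tile}
\Big(\bigvee_{t\in T}p_t\to O_{ab}\Big)\to O_{ab}
\end{equation}
and of the formulas
\begin{equation}\label{eq match}
N_{ab\kappa\lambda}\to(N_{ab\kappa}\land p_t\to O_{ab})\lor(N_{ab\lambda}\land p_{t'}\to O_{ab}),
\end{equation}
for all $(\kappa,\lambda,\delta,\varepsilon)\in\EE$ and $(t,t')\in T^2\smallsetminus R_{\kappa\lambda}$. Finally, put
\[
\theta_T\coloneqq\neg\si(\gamma\land\gamma_T)\land\neg\mu_e\to\xi_a\lor\xi_b .
\]

\begin{Theorem}\label{thm undec}
If $T$ admits a tiling, then $\widehat Q_1$ refutes $\theta_T$. Otherwise, $\theta_T\in\bi{L_1}$.
\end{Theorem}

\begin{proof}
Let $\rho$ be a tiling. Take a standard valuation on $\widehat Q_1$ such that $V(f_n)=\up a_n\cup\up b_n$ for $n\leq2$, and $V(p_t)$ is the upset generated by the cells $c^\kappa_{i,j}$ with $\rho(i,j)=t$. The points refuting $O_{ab}$ are those below both $a$ and $b$, namely the cells, the edges, $k$, $r$ and $z$. Among them, only the cells satisfy some $p_t$. Since each of them lies below a cell, \eqref{eq tile} is true everywhere.

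Suppose that a point satisfies the antecedent and refutes the consequent of \eqref{eq match}. Then its sort is contained in $ab\kappa\lambda$, and it lies below cells $c^\kappa_{i,j}$ and $c^\lambda_{i',j'}$ with $\rho(i,j)=t$ and $\rho(i',j')=t'$. So it is an edge and $(i',j')=(i+\delta,j+\varepsilon)$. This gives $(t,t')\in R_{\kappa\lambda}$, a contradiction. Thus $\gamma_T$ is true everywhere, and so is $\gamma$ by Lemma \ref{lem envelope}. As $k$ satisfies $\neg\mu_e$ and refutes $\xi_a$ and $\xi_b$, it refutes $\theta_T$.

Conversely, suppose that $\theta_T\notin\bi{L_1}$. Then there are a bi-Esakia space validating $L_1$, a valuation $V$, and a point $u$ that satisfies the antecedent of $\theta_T$ and refutes $\xi_a$ and $\xi_b$. The Closure Lemma \ref{closure lemma} provides an upset $D$ and sequences $a_n,b_n\in D$. For each $\kappa$, fix $x_\kappa\in D$ of $V$-sort $\kappa$, and use (E2) to choose tight predecessors $c^\kappa_{i,j}\in D$ of the sets $\{a_{i+2},b_{j+2},x_\kappa\}$. By part (ii)(a) of that lemma, each point of $D$ has a common lower bound with $u$. So $\gamma_T$ is true throughout $D$, by \eqref{eq box} and persistence.

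The point $c^\kappa_{i,j}$ has $V$-sort $ab\kappa$. It refutes $O_{ab}$, whereas by tightness every point strictly above it satisfies $O_{ab}$. Hence, by \eqref{eq tile}, it satisfies $p_t$ for some tile $t$. Choose one and call it $\rho_\kappa(i,j)$.

Next, $c^\kappa_{i,j}$ sits at $(a_i,a_{i+1})$. Indeed, it lies below $a_{i+2}$. It does not lie below $a_{i+1}$, because $a_{i+1}\notin\up a_{i+2}$, and the points of $\up c^\kappa_{i,j}\smallsetminus\up a_{i+2}$ do not have $V$-sort $a$. In the same way, it sits at $(b_j,b_{j+1})$. So, for $(\kappa,\lambda,\delta,\varepsilon)\in\EE$, condition (E3) gives a tight predecessor of $\{c^\kappa_{i,j},c^\lambda_{i+\delta,j+\varepsilon}\}$ in $D$. This point satisfies $N_{ab\kappa\lambda}$, and so the formulas \eqref{eq match} force
\[
\rho_\kappa(i,j)\;R_{\kappa\lambda}\;\rho_\lambda(i+\delta,j+\varepsilon).
\]
The first three members of $\EE$ yield $\rho_0=\rho_1=\rho_2=\rho_3$, and the last two then show that this map is a tiling.
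\end{proof}

\subsection{Incompleteness}

Condition (C) asks for a finite zigzag, but an algebra that lacks infinite joins may fail to detect that there is none. To exploit this, consider the formula
\[
\theta\coloneqq\neg\si\gamma\land\neg\mu_e\to\xi_a\lor\big(N_{a01}\to O_{a01}\lor(N_{a0}\to O_{a0})\big)\lor(N_{a0}\land f_1\to O_{a0}).
\]

Let $Q_2$ consist of the maximal points $a,b,0,1,2,3$, the ladder below $a$, and the following new points:
\begin{itemize}
\item for each integer $n\geq0$, a point $c_n$ with $\up c_n=\{c_n,a,0\}\cup\{a_i : i<n\}$;
\item for each integer $n<0$, a point $c_n$ with $\up c_n=\{c_n,a,0\}\cup\{a_i : i\in\omega\}$;
\item for each integer $n\neq-1$, a tight predecessor $d_n$ of $\{c_n,c_{n+1}\}$;
\item a tight predecessor $d_*$ of $\{c_{-1},1\}$.
\end{itemize}
We call $\{a_n : n\in\omega\}$, $\{c_n : n\in\mathbb Z\}$ and $\{d_n : n\neq-1\}$ the \textit{blocks}. They contain all but finitely many points of $\widehat Q_2$. Let $\mathcal B$ be the Boolean algebra of the subsets of $\widehat Q_2$ that meet each block in a finite or a cofinite set.

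\begin{Lemma}\label{lem Q2}
The family $\mathcal B$ is closed under $\up$ and $\down$. The upsets in $\mathcal B$ form a bi-Heyting algebra that validates $L_2$ and refutes $\theta$.
\end{Lemma}

\begin{proof}
Every member of $\mathcal B$ is a finite union of singletons and of cofinite subsets of blocks. By inspection, principal upsets and downsets belong to $\mathcal B$. In particular, $\down a_n$ is cofinite in each of the three blocks. Now list the blocks in the order given above, and let $U$ be cofinite in one of them. Then $\up U$ is cofinite in that block and in the earlier ones, and misses the later ones. Dually, $\down U$ is cofinite in that block and in the later ones, and misses the earlier ones. This proves the first assertion, and so the upsets in $\mathcal B$ form a subalgebra of $Up(\widehat Q_2)$.

The poset $\widehat Q_2$ satisfies all of our conditions except (C). Indeed, (W), (D) and (L) hold by Lemma \ref{lem envelope}, (E1) holds as before, and (E2) and (E3) hold because there is no step of sort $b$. The beads are the points $c_n$ and $d_n$. If $c\leq c'$ are beads, then $\up c\smallsetminus\up c'$ contains at most one point of sort $a$, which gives (P1). The only point of sort $a01$ is $d_*$, and the only bead above it is $c_{-1}$, which gives (P2).

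By Lemma \ref{lem sound}, only the axiom of (C) remains to be checked. The beads form two classes with respect to zigzags, those of negative and those of nonnegative index. So, under a valuation for which \eqref{eq beads} holds, $V(p_1)$ contains one class and misses the other. But then $V(p_1)\notin\mathcal B$. Hence the subalgebra validates this axiom too.

Finally, take a standard valuation with $V(f_0)=\up a_0$, $V(f_1)=\up a_1\cup\up c_0$ and $V(f_2)=\up a_2$. These values lie in $\mathcal B$, and $k$ satisfies the antecedent of $\theta$. The points $a_0,a_1,a_2$ show that $k$ refutes $\xi_a$, while $d_*$ and $c_0$ show that it refutes the other two disjuncts.
\end{proof}

\begin{Theorem}\label{thm incomplete}
Every complete bi-Heyting algebra that validates $L_2$ also validates $\theta$.
\end{Theorem}

\begin{proof}
Suppose otherwise. In the dual space of such an algebra, take a valuation $V$ and a point $u$ that satisfies the antecedent and refutes the consequent of $\theta$. In this proof, the beads are the members of the clopen set $B$ of all points of $V$-sort $a0$. Consider the clopen sets
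\[
U\coloneqq V(\neg\si\gamma\land\neg\mu_e)\smallsetminus V(\xi_a)\quad\text{and}\quad
W\coloneqq B\cap\up\{d\in\up U : d\text{ has $V$-sort }a01\}.
\]
Let $K$ be the set of beads that are joined by a zigzag of beads to a bead satisfying $f_1$. This set is open, being the union of the clopen sets $K_0\coloneqq B\cap V(f_1)$ and $K_{n+1}\coloneqq B\cap(\up K_n\cup\down K_n)$. By the choice of $u$, both $W$ and $K$ meet $\up u$.

\begin{Claim}
$W\cap K=\emptyset$.
\end{Claim}

\noindent\textit{Proof of the Claim.} Let $c_*\in W$, say $u'\leq d\leq c_*$ with $u'\in U$ and $d$ of $V$-sort $a01$. Apply the Closure Lemma \ref{closure lemma} to $u'$, obtaining $D$ and a sequence $a_n\in D$. Let $Z$ be the set of beads that lie below every $a_n$. Since $d$, $c_*$ and the $a_n$ belong to $D$, part (ii)(a) of that lemma and (P2) give $c_*\in Z$.

A bead below a member of $Z$ clearly belongs to $Z$. Now let $c\in Z$, and let $c'\geq c$ be a bead. From $c\leq a_0\geq u'$ and \eqref{eq box} we get $c\models\gamma$. As also $c\models\neg\mu_e$, the valuation $V$ is adapted to a trigger $(z,r,\nu)$ with $r\leq c$. Applying (P1) to $c\leq a_{n+3}<a_n$, we obtain $c'\leq a_n$ for every $n$, that is, $c'\in Z$.

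Thus every zigzag of beads starting at $c_*$ stays in $Z$. No member of $Z$ satisfies $f_1$, because $a_0$ does not. Therefore $c_*\notin K$. \qed

\medskip

As $W$ is open, it is also disjoint from the closure $\overline K\subseteq B$ of $K$. The set $V(O_{a0})\cup K$ is an open upset. By Lemma \ref{lem complete}, its closure $P_1\coloneqq V(O_{a0})\cup\overline K$ is a clopen upset, and hence $\overline K=P_1\cap B$ is clopen.

Moreover, a bead $c'$ below a point $c\in\overline K$ belongs to $\overline K$. For if $C\subseteq B$ is a clopen neighbourhood of $c'$, then $\up C$ is a neighbourhood of $c$, so it meets $K$, and then $C$ meets $K$ by the definition of $K$. It follows that $P_2\coloneqq V(O_{a0})\cup(B\smallsetminus\overline K)$ is a clopen upset as well.

Interpret $p_1$ and $p_2$, which do not occur in $\theta$, as $P_1$ and $P_2$. Then the antecedent of the axiom of (C) is true everywhere. By Lemma \ref{closure lemma}.(i), $V$ is adapted to a trigger $(z,r,\nu)$ with $r\leq u$. Above $r$ there are a bead in $K\subseteq P_1$ and a bead in $W\subseteq P_2$. So $z$ refutes the consequent of this axiom, a contradiction.
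\end{proof}

We can now prove the two results announced at the beginning of the section.

\medskip

\noindent\textit{Proof of Theorem} \ref{main thm}. The two logics are finitely axiomatizable by definition and consistent by Lemma \ref{lem Q1}. Part (i) is Theorem \ref{thm fmp}. By Lemma \ref{lem Q1} and Theorem \ref{thm undec}, for $i\in\{1,2\}$ we have
\[
\theta_T\in\bi{L_i}\iff T\text{ admits no tiling}.
\]
Since $\bi{L_i}$ is finitely axiomatizable, (ii) follows from Theorem \ref{thm berger} and Harrop's theorem. By Lemmas \ref{lem converse} and \ref{lem sound}, the underlying poset of a bi-Esakia space that validates $L_1$ also validates $L_1$, so $\bi{L_1}$ is Kripke complete. The rest of (iii) follows from Lemma \ref{lem Q2} and Theorem \ref{thm incomplete}. \qed

\medskip

\noindent\textit{Proof of Corollary} \ref{tense corol}. Let $M$ be one of the four logics. It is finitely axiomatizable and has the FMP by Theorem \ref{thm companions}.(i), so it is decidable. If $T$ admits no tiling, then $\theta_T\in\bi{L_1}$, and so $\theta_T^\Box\in M_t$ by Theorem \ref{thm companions}.(ii). Otherwise $\theta_T^\Box$ is refuted on $\widehat Q_1$. This poset validates $L_2$ and has no infinite strictly ascending sequence, so it validates $M_t$. Thus $M_t$ is undecidable.

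Now let $M\in\{\tau L_2,\sigma L_2\}$. The upsets of a Kripke frame for $M_t$ form a complete bi-Heyting algebra validating $L_2$, so the frame validates $\theta^\Box$ by Theorem \ref{thm incomplete}. On the other hand, $\mathcal B$ is a tense algebra by Lemma \ref{lem Q2}, and it validates $\mathsf{Grz}$ because $\widehat Q_2$ does. By the same lemma and Theorem \ref{thm companions}.(ii), it validates $M_t$ and refutes $\theta^\Box$. \qed

\begin{Remark}
A logic as in Theorem \ref{main thm} cannot be locally tabular. Indeed, let $L$ be locally tabular, and suppose that a bi-Heyting algebra validating $L$ refutes $\varphi$. The values of the subformulas of $\varphi$ generate a finite Heyting subalgebra. Being finite, it has a co-implication, which agrees with the original one whenever the value of the latter lies in the subalgebra. So it still refutes $\varphi$. By this familiar argument $\bi{L}$ has the FMP, as happens for $L=\LC$ in \cite{BMM}.
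\end{Remark}

\section{The Exact Scope of the Decidability of Local Tabularity}\label{sec loc tab}

This section is devoted to the proof of the following dichotomy.

\begin{Theorem}\label{thm dichotomy}
Let $L$ be an intermediate logic. The problem of determining, given a formula $\varphi$, whether $\bi{L}+\varphi$ is locally tabular is decidable iff $\LC\subseteq L$.
\end{Theorem}

Every extension of $\LC$ is finitely axiomatizable (see \cite{CZ97}). So the implication from right to left is the main theorem of \cite{MM}, which states that local tabularity is decidable for the finitely axiomatizable extensions of $\bipc+\LC$. For the converse, we show that every other $L$ leaves room for arbitrary graphs, and we encode tilings in these.

\subsection{Forks, Diamonds and Universal Sentences}

The \textit{fork} is the poset consisting of a least point and two maximal points. The \textit{diamond} is the fork with a greatest point added. The next lemma is well known.

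\begin{Lemma}\label{lem fork}
If $\LC\nsubseteq L$, then the fork or the diamond validates $L$.
\end{Lemma}

\begin{proof}
Some Esakia space validating $L$ has a least point and two incomparable points $x$ and $y$. Choose clopen upsets $U$ and $U'$ with $x\in U\smallsetminus U'$ and $y\in U'\smallsetminus U$. If the space has two maximal points, we take them as $x$ and $y$, and we let $U'=\neg U$. Put $S\coloneqq U\land U'$, $A\coloneqq U'\to S$ and $B\coloneqq A\to S$. Then $A\land B=S$ and $B\to S=A$. Also $x\in A\smallsetminus B$ and $y\in B\smallsetminus A$, so the least point is not in $A\lor B$. If there are two maximal points, then $S=0$, and otherwise every nonzero element has negation $0$. Hence $\{0,S,A,B,A\lor B,1\}$ is a Heyting subalgebra, isomorphic to the algebra of upsets of the fork or of the diamond, respectively.
\end{proof}

The next lemma is an instance of McKenzie's translation of universal sentences into identities in discriminator varieties \cite{McKenzie}.

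\begin{Lemma}\label{lem universal}
From $n\in\omega$ and a universal sentence $\Phi$ in the language of bi-Heyting algebras, one can compute a formula $\varphi$ such that:
\benroman
\item every SI bi-Heyting algebra that validates $\varphi$ satisfies $\Phi$;
\item every bi-Heyting algebra that satisfies $\Phi$, and in which $(\neg\si)^nx=0$ for all $x\neq1$, validates $\varphi$.
\eroman
\end{Lemma}

\begin{proof}
In the quantifier-free part of $\Phi$, replace each equation $t=t'$ by $(\neg\si)^n(t\leftrightarrow t')$, and read the connectives propositionally. Let $\varphi$ be the conjunction of the result with $(\neg\si)^np\to(\neg\si)^{n+1}p$. Then (ii) is immediate.

For (i), recall that $\neg\si x\leq x$ and $x\lor\si x=1$ always hold. So, in an algebra validating $\varphi$, each element $c=(\neg\si)^nx$ satisfies $c=\neg\si c$, and is therefore complemented. A complemented element induces a direct decomposition, so $c\in\{0,1\}$ if the algebra is SI. Hence $(\neg\si)^nx=0$ for all $x\neq1$, and the validity of $\varphi$ gives $\Phi$.
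\end{proof}

\subsection{Graphs and Tilings}

Let $S$ be a clopen upset of a bi-Esakia space $X$, or an upset of a poset $X$ of finite height. We call the maximal points of $X\smallsetminus S$ \textit{vertices}. Two vertices, possibly equal, are \textit{adjacent} if they have a common lower bound. Every point of $X\smallsetminus S$ lies below a vertex. We regard an upset $U$, which is taken to be clopen in the first case, as a name for the set $\|U\|$ of the vertices that it contains. Put
\[
-U\coloneqq U\to S\quad\text{and}\quad\Diamond U\coloneqq\si(U\to S)=\up\down(U\smallsetminus S).
\]
Then $\|{-U}\|$ is the complement of $\|U\|$, and $\|\Diamond U\|$ is the set of vertices adjacent to a member of $\|U\|$. Moreover, $\|U\|=\emptyset$ iff $U\subseteq S$. Thus inclusions between sets of vertices built with the Boolean operations and $\Diamond$ are expressed by equations in the language of bi-Heyting algebras.

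Let $T$ be a tile set. We first replace it by $T\times\mathbb Z_5$, where $R_h$ additionally increases the second coordinate by $1$, and $R_v$ increases it by $2$. This does not affect the existence of a tiling. Since $0,\pm1,\pm2$ are distinct modulo $5$, every tiling $\rho$ now has the following property:
\begin{equation}\label{eq orient}
\begin{gathered}
\text{among $(i,j)$ and its neighbours in the grid, only $(i+1,j)$ carries}\\
\text{an $R_h$-successor of $\rho(i,j)$, and only $(i,j+1)$ carries an $R_v$-successor.}
\end{gathered}
\end{equation}
We may assume that $T=\{1,\dots,m\}$, and we put $N\coloneqq2m+3$. For variables $S,Z,Y$, for $t\in T$ and for $o\in\{h,v\}$, define the terms
\begin{gather*}
E_n\coloneqq\Diamond^nZ\land-\Diamond^{n-1}Z,\qquad
C_t\coloneqq E_{N+1}\land\Diamond^tE_{N+1+t}\land-\Diamond^{t+1}E_{N+2+t},\\
\langle o\rangle Y\coloneqq\bigvee_{t\,R_o\,t'}\big(C_t\land\Diamond(C_{t'}\land Y)\big).
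\end{gather*}
Let $\Theta(S,Z,Y)$ be a quantifier-free formula stating that:
\begin{itemize}
\item the sets $\|C_t\|$ are pairwise disjoint;
\item their union is nonempty and is contained in $\|\langle h\rangle\top\land\langle v\rangle\top\|$;
\item $\|\langle h\rangle\langle v\rangle Y\land\langle v\rangle\langle h\rangle{-Y}\|=\emptyset$.
\end{itemize}
The last item is the usual modal device for forcing a grid.

\begin{Lemma}\label{lem grid}
Let $S$ and $Z$ be clopen upsets of a bi-Esakia space. If $\Theta(S,Z,Y)$ holds for every clopen upset $Y$, then $T$ admits a tiling.
\end{Lemma}

\begin{proof}
Call $y$ an \textit{$o$-successor} of $x$ if $x$ and $y$ are adjacent, $x\in\|C_t\|$ and $y\in\|C_{t'}\|$ for some $t\,R_o\,t'$. Every member of $\bigcup_t\|C_t\|$ has successors of both kinds. Let $y$ be a $v$-successor of an $h$-successor of $x$, and let $y'$ be an $h$-successor of a $v$-successor of $x$. By the last item of $\Theta$, every clopen upset containing $y$ contains $y'$. So $y\leq y'$ by the PSA, and $y=y'$ because both points are vertices.

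Choose vertices $x_{i,j}$ so that $x_{i+1,0}$ is an $h$-successor of $x_{i,0}$, and $x_{i,j+1}$ is a $v$-successor of $x_{i,j}$. By the previous paragraph and induction on $j$, each $x_{i+1,j}$ is an $h$-successor of $x_{i,j}$. Sending $(i,j)$ to the unique $t$ with $x_{i,j}\in C_t$ gives a tiling.
\end{proof}

Since there are no constants to name $S$ and $Z$, we will recover them from any sufficiently large antichain. For variables $U_0,\dots,U_N$, put
\[
W_i\coloneqq U_i\land\si U_i,\qquad W_i'\coloneqq\bigvee_{j\neq i}W_j,\qquad X_i\coloneqq W_i\gets W_i',\qquad S\coloneqq X_0\land X_1 .
\]
Let $\Phi_T$ be the universal closure of the conjunction of
\[
\bigwedge_{i\leq N}(W_i\nleq W_i')\ \Longrightarrow\ \bigvee_{i\leq N}\ \bigvee_{d=N}^{N+m+1}\Theta(S,-\Diamond^{d-1}X_i,Y_{i,d}),
\]
where the $Y_{i,d}$ are distinct variables, with the identity
\[
x_3\lor(x_3\to x_2\lor(x_2\to x_1\lor\neg x_1))=1 .
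\]
This identity says that the underlying poset has no chain of four points. Let $\varphi_T$ be the formula that Lemma \ref{lem universal} associates with $2N$ and $\Phi_T$.

\begin{Proposition}\label{prop no tiling}
If $T$ admits no tiling, then $\bipc+\varphi_T$ is locally tabular.
\end{Proposition}

\begin{proof}
Let $\A$ be an SI algebra that validates $\varphi_T$, and hence satisfies $\Phi_T$. Suppose that its dual space has pairwise incomparable nonminimal points $x_0,\dots,x_N$. Choose clopen upsets $U_i$ such that $U_i$ contains $x_i$, but omits the other $x_j$ and some point below $x_i$. Then $x_i\in W_i\smallsetminus W_i'$. Since the variables $Y_{i,d}$ are distinct, there is a single pair $(i,d)$ such that $\Theta(S,-\Diamond^{d-1}X_i,Y)$ holds for every $Y$. This contradicts Lemma \ref{lem grid}.

So the nonminimal points include no antichain of size $N+1$. They include no chain of size three either, and hence there are at most $2N$ of them.

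Now suppose that $\A$ has $n$ generators. Partition the space by making each nonminimal point a singleton, and by putting two minimal points in the same class iff they have the same points strictly above them and belong to the same generators. There are at most $2N+2^{2N+n}$ classes. The unions of classes are closed under $\up$, $\down$ and the Boolean operations, so they include all the elements of $\A$. Thus the $n$-generated SI algebras validating $\varphi_T$ have bounded finite size. Up to isomorphism, the free $n$-generated algebra of the logic therefore has only finitely many homomorphisms onto SI algebras. By subdirect decomposition, it is finite.
\end{proof}

\begin{Proposition}\label{prop tiling}
If $T$ admits a tiling and $\LC\nsubseteq L$, then $\bi{L}+\varphi_T$ is not locally tabular.
\end{Proposition}

\begin{proof}
Let $\rho$ be a tiling. We build a graph $G$ as follows. Start from the grid graph on $\omega^2$, join all of its vertices to a new vertex $w_0$, and attach to each $(i,j)$ a pendant path with $\rho(i,j)$ new vertices. This part of $G$ is its \textit{body}, and it has diameter at most $2m+2<N$. Then attach to $w_0$ a pendant path $w_1,\dots,w_N$.

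Let $P$ be the poset of the vertices and edges of $G$, in which each edge lies below its two ends. Let $P^\top$ be $P$ with a greatest point added. The principal upsets of $P$ are isomorphic to upsets of the fork, and those of $P^\top$ to upsets of the diamond. So one of the two posets validates $L$, by Lemma \ref{lem fork}. Call it $X$.

We show that $Up(X)$ validates $\varphi_T$, using Lemma \ref{lem universal}.(ii). The operation $\neg\si$ acts on the complements of upsets as $\down\up$, and $G$ has diameter less than $2N$. Hence $(\neg\si)^{2N}U=\emptyset$ for every upset $U\neq X$. Clearly, $X$ has no chain of four points.

Let $U_0,\dots,U_N$ be upsets such that $W_i\nsubseteq W_i'$ for all $i$. No $W_i$ contains a minimal point, and each $W_i$ contains the greatest point if there is one. So the sets $W_i\smallsetminus W_i'$ are pairwise disjoint nonempty sets of vertices of $G$. It follows that $S=X\smallsetminus P$, that the vertices and the adjacency determined by $S$ are those of $G$ with loops added, and that $\|X_i\|=W_i\smallsetminus W_i'$.

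One of these $N+1$ sets, say $\|X_i\|$, avoids $w_1,\dots,w_N$, and so it lies in the body. Its distance $d$ from $w_N$ satisfies $N\leq d\leq N+m+1$, and every other vertex is strictly closer to it. Therefore $Z\coloneqq-\Diamond^{d-1}X_i$ satisfies $\|Z\|=\{w_N\}$. For this $Z$, the set $\|E_n\|$ consists of the vertices at distance $n$ from $w_N$. In particular $\|E_{N+1}\|=\omega^2$. A path from a point of $\omega^2$ along which the distance from $w_N$ keeps increasing must follow the pendant path of that point. Hence $\|C_t\|=\rho^{-1}(t)$. By \eqref{eq orient}, the only $h$-successor of a grid point is its right neighbour, and its only $v$-successor is its upper neighbour. So $\Theta(S,Z,Y)$ holds for every $Y$. Thus $Up(X)$ satisfies $\Phi_T$ and validates $\bi{L}+\varphi_T$.

Finally, consider the subalgebra of $Up(X)$ generated by $S=X\smallsetminus P$, $E\coloneqq\up(\omega^2)$ and $Y_0\coloneqq\up\{(0,0)\}$. It contains the sets $Y_{n+1}\coloneqq E\land\Diamond Y_n$. Since $\|Y_n\|=\{(i,j) : i+j\leq n\}$, it is infinite.
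\end{proof}

\noindent\textit{Proof of Theorem} \ref{thm dichotomy}. We have already dealt with the case $\LC\subseteq L$. If $\LC\nsubseteq L$, then Propositions \ref{prop no tiling} and \ref{prop tiling} show that $\bi{L}+\varphi_T$ is locally tabular iff $T$ admits no tiling. As $\varphi_T$ is computable from $T$, the problem is undecidable by Theorem \ref{thm berger}. \qed

\end{document}
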